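\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Binary dihedral remodeling from a difference equation]{Remodeling for
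the affine binary dihedral Calabi--Yau threefold from a difference equation
at the orbifold point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang, Lan and Ma identified the equivariant Gromov--Witten theory of
$[\bC^2/\Gamma]\times\bC$, for $\Gamma$ binary dihedral, with the sign-sector
topological recursion on the type-$D$ relativistic Toda curve. We give a short
proof of their theorem, including the Frobenius structures, the $R$-matrices,
the stable descendants and the free energies. Integration by parts gives a
difference equation that determines the entire B-model $R$-matrix at the
orbifold point. The two models then solve the same initial value problem. The
proof needs no semistable degeneration and no Rauch formula. The genus-zero
mirror theorem, previously an input, is one of its conclusions.
\end{abstract}

\maketitle

\section{Introduction}

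\subsection{Background and motivation}

The remodeling conjecture \cite{BKMP} expresses the Gromov--Witten invariants
of a toric Calabi--Yau threefold through the topological recursion \cite{EO}
of its mirror curve. It was proved in \cite{EO2,FLZ}. Both theories are sums
over stable graphs, with weights built from a semisimple Frobenius manifold
and an $R$-matrix. The usual argument first identifies the Frobenius
manifolds. This determines $R$ up to a constant diagonal factor, which is then
computed at a special point.

Fang, Lan and Ma \cite{FLM} carried out this program for a non-toric target.
Their special point is the orbifold point, where the mirror curve degenerates.
We show that the whole $R$-matrix can be computed at that point by elementary
means, and that this one computation also gives the genus-zero comparison.

\subsection{The orbifold and its Toda B-model}

Fix $l\geq4$ and put $m=l-2$. Let $\Gamma\subset SU(2)$ be binary dihedral of
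order $4m$, and let $\bC^\times$ act on $\cX=[\bC^2/\Gamma]\times\bC$ with
weights $(\nu,\nu,-2\nu)$. We treat $\nu$ as an arbitrary nonzero complex
number. All our identities are homogeneous, so this is equivalent to treating
it as a variable. The mirror curve is $\bP^1_\mu$ with the function
\begin{equation}\label{eq:lambda}
 \lambda=K\,\frac{\prod_{j=1}^l(w-c_j)}{w^2-4},\qquad
 w=\mu+\mu^{-1},\qquad c_j=2\cosh\tau_j .
\end{equation}
The recursion uses $\hat x=-2\nu\log\lambda$. Its outputs $\omega_{g,n}$ are
odd under $\iota:\mu\mapsto\mu^{-1}$ in each variable. At the orbifold point,
two zeros of $\lambda$ cancel the poles $w=\pm2$.

\subsection{Statement of the main results and outline of the proof}

\subsubsection{The results}
There is a polydisc $\cU$ about the orbifold point on which the A-model series
converge. Let $\cU^\circ\subset\cU$ be the locus where no zero of $\lambda$
cancels a pole. Under the mirror map \eqref{eq:mirror}, the following hold on
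$\cU^\circ$.
\begin{enumerate}
\item The Frobenius structures agree, and $R^A=R^B$ (Theorem~\ref{thm:R}).
\item For $n>0$ and $2g-2+n>0$, the substitution
 $\widehat\theta^k_\alpha(q_j)\mapsto(-1)^{k+1}\widetilde u_j^{k,\alpha}$
 turns $\omega_{g,n}$ into the descendant series of $\cX$
 (Theorem~\ref{thm:desc}).
\item $F_g^B=F_g^A$ for $g\geq2$, and $dF_1^B=dF_1^A$
 (Theorem~\ref{thm:free}).
\end{enumerate}
These are the main results of \cite{FLM}, with the same normalizations and
mirror map. There they are stated on certain simply connected subdomains of
$\cU^\circ$.

\subsubsection{Proof strategy}
Let $P$ be the matrix of stationary-phase expansions of the first derivatives
of the periods $\int\lambda^N d\mu/\mu$, where $N=2\nu/z$. By partial
fractions, $P$ satisfies a differential equation of Dubrovin type. The leading
term of $P$ is holomorphic and invertible at the orbifold point, and the
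equation passes holomorphy on to all higher terms. At that point, integration
by parts shows that each entry of $N^{-1/2}P$ satisfies
\[
 Y(N+2)=\frac{N(N+1)}{(N+1+q)(N+1-q)}\,Y(N)
\]
for an explicit number $q$. The solution is the ratio of Gamma functions that
appears in quantum Riemann--Roch. Finally, the coefficients of Dubrovin's
equation can be recovered from $P$ itself, so $P$ is determined by its value
at one point.

\subsection{Relation to previous work}

The statements and the B-model are due to \cite{FLM}. We use the definitions
of that paper and none of its results. We quote four general theorems, all of
which are also used there: the ancestor--descendant relation,
Givental--Teleman reconstruction, quantum Riemann--Roch for $B\Gamma$, and the
graph sum of a local spectral curve. They are Theorems~\ref{thm:KM},
\ref{thm:GT}, \ref{thm:QRR} and~\ref{thm:DOSS} below.

The proof in \cite{FLM} takes genus zero from Bryan--Gholampour \cite{BG}, Hu
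\cite{Hu} and Brini--Ma--Strachan \cite{BMS}. It obtains flatness from a
logarithmic Rauch formula and fixes the diagonal factor through a semistable
degeneration. Fang and Lan \cite{FL} prove the analogous theorem for the
crepant resolution, using another degeneration and toric remodeling. Brini and
Ma \cite{BM} prove the all-genus crepant transformation, so these two papers
together give a second route to the orbifold. That route also relies on
\cite{Hu,BMS}. Our proof uses none of \cite{BG,Hu,BMS,FL,BM}.

The computation closest to ours is in \cite{BM}. Following
Brini--Cavalieri--Ross \cite{BCR} in type $A$, it continues Lauricella periods
to the orbifold point and compares their Stirling expansions with quantum
Riemann--Roch. Two of our Gamma ratios also occur as Beta integrals in
\cite[\S6]{FLM}. The difference equation replaces these contour computations
and treats all critical points at once. The flatness of twisted periods and
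the shift of their exponent are part of Dubrovin's almost duality \cite{Du}.
Our coordinates at the orbifold point are suggested by Rossi's tri-polynomials
\cite{Ro}, and the induction in Lemma~\ref{lem:extend} is Givental's
\cite{Gi}. The passage from $R$-matrices to graph sums follows
\cite{Ey,FLZ,FLM}; we include its proof.

\subsection{Overview of the paper}

Sections~\ref{sec:A} and~\ref{sec:B} describe the two models.
Section~\ref{sec:near} extends the B-model matrix to the orbifold point.
Section~\ref{sec:R} computes its value there and proves (1).
Section~\ref{sec:remodel} deduces (2) and (3).

\section{Equivariant orbifold Gromov--Witten theory}\label{sec:A}

In this section we fix the A-model notation and state the results we quote.

Write $\Gamma=\langle a,b\mid a^{2m}=1,\ b^2=a^m,\ bab^{-1}=a^{-1}\rangle$. Its
conjugacy classes are $[a^k]$ for $0\leq k\leq m$, and two classes $[b],[ab]$
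of size $m$. An element $h$ acts on $\bC^2$ with eigenvalues
$e^{\pm2\pi i\rho_h}$, where
\[
 \rho_{a^k}=k/(2m),\qquad \rho_b=\rho_{ab}=1/4 .
\]
Number the irreducible characters $\chi_0,\dots,\chi_l$ as follows. The
character $\chi_0$ is trivial, and $\chi_1$ is linear with $\chi_1(a)=1$ and
$\chi_1(b)=-1$. For $1\leq j<m$, the character $\chi_{j+1}$ equals
$2\cos(\pi jk/m)$ on $a^k$ and vanishes on $b$ and $ab$. The last two are
linear, take the value $-1$ on $a$, and satisfy $\chi_{l-1}=\chi_1\chi_l$. Put
$d_\alpha=\chi_\alpha(1)$.

\subsection{Ancestor and descendant series}

The equivariant Chen--Ruan cohomology $H$ of $\cX$ has a pairing $\eta$ and a
basis $T_h=\nu^{-\mathrm{age}(h)}\mathbf 1_{[h]}$ indexed by conjugacy
classes. Its unit is $T_1=\mathbf 1$. Write $x=\sum x_hT_h$ and
$\partial_h=\partial/\partial x_h$. Let $\Omega$ be the Gromov--Witten
cohomological field theory of $\cX$, defined by localization, and let
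\[
 \Omega^x_{g,n}=\sum_{k\geq0}\frac1{k!}(\pi_k)_*
 \Omega_{g,n+k}(\,\cdot\,,x,\dots,x),
\]
where $\pi_k$ forgets the last $k$ markings. For $\bff_j,\bu_j\in H[z]$ and
$2g-2+n>0$, the ancestor and descendant series are
\begin{align*}
 \cA_{g,n}(\bff_1,\dots,\bff_n)
 &=\int_{\Mbar_{g,n}}\Omega^x_{g,n}(\bff_1(\psi_1),\dots,\bff_n(\psi_n)),\\
 \cF_{g,n}(\bu_1,\dots,\bu_n)
 &=\sum_{k\geq0}\frac1{k!}\langle\bu_1(\bar\psi_1),\dots,\bu_n(\bar\psi_n),
 x,\dots,x\rangle_{g,n+k}.
\end{align*}
The free energy is $F_g^A=\sum_k\langle x,\dots,x\rangle_{g,k}/k!$, summed
over stable $(g,k)$. Differentiation in genus one, and the unit axiom together
with $(\pi_1)_*\psi_1=2g-2$ in higher genus, give
\begin{equation}\label{eq:FA}
 \partial_hF_1^A=\cA_{1,1}(T_h),\qquad
 (2g-2)F_g^A=\cA_{g,1}(z\mathbf 1)\quad(g\geq2).
\end{equation}

\begin{theorem}[Kontsevich--Manin \cite{KM}; see also \cite{Gi}]\label{thm:KM}
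Let $S_x(z)=\Id+O(1/z)$ be the solution of $z\partial_hS_x=T_h\star_xS_x$ with
$S_0=\Id$. Put $\widetilde\bu_j=[S_x\bu_j]_+$, the polynomial part in $z$. Then
$\cF_{g,n}(\bu_1,\dots,\bu_n)=\cA_{g,n}(\widetilde\bu_1,\dots,\widetilde\bu_n)$.
\end{theorem}

\subsection{The Givental--Teleman $R$-matrix}

\begin{definition}\label{def:graph}
Consider connected stable graphs of genus $g$ with $n$ numbered ordinary leaves
and any number of unnumbered dilaton leaves. Each vertex has a genus and a
color $\alpha\in\{0,\dots,l\}$. Each leaf or half-edge has the color of its
vertex and a height $k\geq0$, with $k\geq2$ on dilaton leaves. Suppose given
invertible scalars $v_\alpha$, a matrix $M(z)=\Id+O(z)$ with
$M(z)^{\mathsf T}M(-z)=\Id$, and vectors $\bff_j=(f_j^\alpha(z))$. Assign the
weights
\begin{align*}
 \text{vertex of genus $g'$ and valence $n'$:}\quad
 &v_\alpha^{2-2g'-n'}\textstyle\int_{\Mbar_{g',n'}}
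 \psi_1^{k_1}\cdots\psi_{n'}^{k_{n'}},\\
 \text{edge:}\quad&[z^kz'^{k'}]\,
 \frac{\delta_{\alpha\beta}-\sum_\gamma M_{\gamma\alpha}(z)M_{\gamma\beta}(z')}
 {z+z'},\\
 \text{ordinary leaf $j$:}\quad
 &[z^k]\textstyle\sum_\beta M_{\beta\alpha}(z)f_j^\beta(z),\\
 \text{dilaton leaf:}\quad
 &-[z^{k-1}]\textstyle\sum_\beta v_\beta M_{\beta\alpha}(z).
\end{align*}
For each graph, multiply the weights and divide by the number of
automorphisms. The sum of these terms is finite, and we denote it by
$\sG_{g,n}(v,M;\bff_1,\dots,\bff_n)$.
\end{definition}

The quantum product is semisimple at $x=0$ (Theorem~\ref{thm:QRR}). Over
$\bC[[x]]$ it therefore has idempotents $e_\alpha=\partial/\partial u^A_\alpha$.
Choose square roots $v^A_\alpha$ of $\eta(e_\alpha,e_\alpha)$. We take
components of vectors and operators in the orthonormal frame
$\widetilde e_\alpha=e_\alpha/v^A_\alpha$.

\begin{theorem}[{Givental \cite{Gi}; Teleman \cite[Theorem~2 and \S\S7--8]{Te}}]
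\label{thm:GT}
There is a unique symplectic matrix $R^A(x,z)=\Id+O(z)$ over $\bC[[x]]$ whose
unit-preserving action reconstructs $\Omega^x$ from its degree-zero part. In
particular,
\[
 \cA_{g,n}(\bff_1,\dots,\bff_n)=\sG_{g,n}(v^A,R^A(-z);\bff_1,\dots,\bff_n).
\]
Each vector $Z=e^{u^A_\alpha/z}\sum_\beta R^A_{\beta\alpha}\widetilde e_\beta$
satisfies $z\partial_hZ=T_h\star_xZ$.
\end{theorem}

We collect the A-model data in one matrix:
\begin{equation}\label{eq:PA}
 P^A_{h\alpha}=\eta(T_h,R^A\widetilde e_\alpha)
 =\sum_\beta v^A_\beta\,(\partial_hu^A_\beta)\,R^A_{\beta\alpha}.
\end{equation}
By the last assertion of Theorem~\ref{thm:GT}, it satisfies an equation of the
form
\begin{equation}\label{eq:flat}
 z\,\partial_hP+P\,\partial_hU=A_hP,\qquad U=\operatorname{diag}(u_\alpha),
 \qquad A_h\text{ independent of }z.
\end{equation}

\subsection{The orbifold point}

The next statement is Tseng's quantum Riemann--Roch theorem applied to the
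theory of $B\Gamma$ computed by Jarvis and Kimura. This specialization is
written out for every finite group in \cite[\S\S2.2, 4]{LZ}.

\begin{theorem}[\cite{JK,Ts}]\label{thm:QRR}
At $x=0$, sending $T_h$ to the class sum of $h$ identifies $H$ with the center
of $\bC[\Gamma]$. The class $T_h$ pairs only with $T_{h^{-1}}$, and
\begin{equation}\label{eq:initial}
 \partial_hu_\alpha=|[h]|\,\frac{\chi_\alpha(h)}{d_\alpha},\qquad
 v_\alpha^2=-\frac{d_\alpha^2}{32m^2\nu^3}.
\end{equation}
With $B_j$ the Bernoulli polynomials, $R^A(0,z)$ multiplies $T_h$ by
\[
 E_h(z)=\exp\sum_{j\geq1}\frac{(-z/\nu)^j}{j(j+1)}
 \Bigl(B_{j+1}(\rho_h)+B_{j+1}(1-\rho_h)+\frac{B_{j+1}(0)}{(-2)^j}\Bigr).
\]
\end{theorem}

Since $E_{h^{-1}}=E_h$, the operator $R^A(0,z)$ is self-adjoint. Hence
\begin{equation}\label{eq:PA0}
 P^A_{h\alpha}(0,z)=E_h(z)\,P^A_{h\alpha}(0,0).
\end{equation}

\section{The B-model: spectral curve and graph sum}\label{sec:B}

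In this section we recall the B-model of \cite{FLM} and express its graph
weights through one matrix $R^B$.

\subsection{The Toda curve and the mirror map}

Put $\sigma_j=(2j-1)\pi/(2m)$. The \emph{orbifold point} of the family
\eqref{eq:lambda} is
\[
 K=1,\qquad \tau_1=-\pi i,\qquad
 \tau_{j+1}=i(\sigma_j-\pi)\ \ (1\leq j\leq m),\qquad \tau_l=0 .
\]
Another base value of $K$ would only add a constant to $\hat x$. Let
$\delta_j$ be the displacement of $\tau_j$ from this point. Put
$\ell_j=\delta_j-\delta_{j+1}$ for $j<l$ and $\ell_l=\delta_{l-1}+\delta_l$.
The \emph{mirror map} is
\begin{equation}\label{eq:mirror}
 2\nu\log K=x_1,\qquad
 \ell_j=-\frac i\nu\sum_{[h]\neq[1]}\frac{|[h]|}{4m}\,
 2\sin(\pi\rho_h)\,\overline{\chi_j(h)}\,x_h .
\end{equation}

Write $t=\log\mu$ and $W=-\hat x=2\nu\log\lambda$. Derivatives in the
parameters are taken at fixed $\mu$. Call a parameter \emph{regular} if the
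$c_j$ are distinct and different from $\pm2$, and the numerator of
$\lambda'(w)$, which has degree $l+1$, has distinct roots. For the rest of this
section the parameter is regular. Choose a point $p_\alpha\in\bP^1_\mu$ over
each root. The form $d\hat x$ has simple zeros at the points $p_\alpha$ and
$\iota p_\alpha$, and no other zeros. Near $p_\alpha$ choose a coordinate
$s=s_\alpha$ with $W=u_\alpha-s^2$, and set
\[
 \widetilde y=\frac{i}{2\nu}\bigl(t-t(p_\alpha)\bigr),\qquad
 \phi=\frac{d\widetilde y}{\sqrt{-2}},\qquad
 v_\alpha=\frac{\phi}{ds}(p_\alpha).
\]
Thus $\phi$ is a constant multiple of $dt$, with $\phi^2=dt^2/(8\nu^2)$.

The B-model metric $\eta^B(X,Y)$ and cubic tensor $c^B(X,Y,Z)$ are the sums of
the residues of $XW\,YW\,\phi^2/d\hat x$ and $XW\,YW\,ZW\,\phi^2/d\hat x$ at
all zeros of $d\hat x$. Since $XW(p_\alpha)=Xu_\alpha$ and $d\hat x=2s\,ds$,
\begin{equation}\label{eq:frob}
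 \eta^B=\sum_\alpha v_\alpha^2\,du_\alpha^2,\qquad
 c^B=\sum_\alpha v_\alpha^2\,du_\alpha^3 .
\end{equation}
The associated product multiplies the values of the functions $XW$ at the
critical points. It is the product of the $\iota$-invariant Jacobian ring.

\subsection{The sign-sector recursion}

The two-point input is the Prym kernel
\[
 \omega_{0,2}=B^-=\Bigl(\frac1{(\mu_1-\mu_2)^2}
 +\frac1{(\mu_1\mu_2-1)^2}\Bigr)d\mu_1d\mu_2,
\]
which is symmetric and is odd under $\iota$ in each variable. Let
$q\mapsto\bar q$ denote $s\mapsto-s$. The equivariant recursion of \cite{GKL},
reduced to one point in each orbit as in \cite{FLM}, is
\begin{multline*}
 \omega_{g,n+1}(q_0,\mathbf q)=\sum_\alpha\Res_{q=p_\alpha}
 \frac{\frac12\int_{\bar q}^qB^-(q_0,\cdot)}
 {(\widetilde y(q)-\widetilde y(\bar q))\,d\hat x(q)}
 \Bigl(\omega_{g-1,n+2}(q,\bar q,\mathbf q)\\
 +\sum\omega_{g_1,n_1+1}(q,\mathbf q_1)\,
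 \omega_{g_2,n_2+1}(\bar q,\mathbf q_2)\Bigr).
\end{multline*}
The inner sum runs over $g_1+g_2=g$ and
$\mathbf q_1\sqcup\mathbf q_2=\mathbf q$, omitting terms with a factor
$\omega_{0,1}$. Let $\Phi$ be a local primitive of $\widetilde y\,d\hat x$. The
free energies are defined by
\begin{align}
 F_g^B&=\frac1{2-2g}\sum_\alpha\Res_{p_\alpha}\Phi\,\omega_{g,1}
 \qquad(g\geq2),\label{eq:FB}\\
 dF_1^B&=\frac12\sum_\alpha\Bigl(\Res_{q=p_\alpha}
 \frac{B^-(q,\bar q)}{d\hat x(q)}\Bigr)du_\alpha
 -\frac1{24}\sum_\alpha d\log v_\alpha .\label{eq:F1B}
\end{align}

Define $(2k-1)!!$ for all integers $k$ by $(-1)!!=1$ and
$(2k+1)!!=(2k+1)(2k-1)!!$. Let $B^{\alpha\beta}_{j,j'}$ be the coefficient of
$s^js'^{j'}ds\,ds'$ in $B^--\delta_{\alpha\beta}\,ds\,ds'/(s-s')^2$ at
$(p_\alpha,p_\beta)$. Put
\begin{gather*}
 \check B^{\alpha\beta}_{k,k'}
 =\frac{(2k-1)!!\,(2k'-1)!!}{2^{k+k'+1}}B^{\alpha\beta}_{2k,2k'},\qquad
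 \check h^\alpha_k=\frac{(2k-1)!!}{2^{k-1}}\,[s_\alpha^{2k-1}]\,\widetilde y,\\
 \vartheta^k_\alpha(q)=-\frac{(2k-1)!!}{2^k}
 \Res_{q'=p_\alpha}\frac{B^-(q,q')}{s_\alpha(q')^{2k+1}} .
\end{gather*}
The following formula holds for any local spectral curve with simple
ramification and $\check h^\alpha_1\neq0$.

\begin{theorem}[{Eynard \cite{Ey}; Dunin-Barkowski--Orantin--Shadrin--Spitz
\cite[Theorem~3.7]{DOSS}}]\label{thm:DOSS}
For $n>0$ and $2g-2+n>0$, the form $(-1)^{g-1}\omega_{g,n}$ is a sum over the
graphs of Definition~\ref{def:graph}, with the same automorphism factors and
vertex weights, where $v_\alpha=\check h^\alpha_1/\sqrt{-2}$. Edges, ordinary
leaves and dilaton leaves have the respective weights
\[
 \check B^{\alpha\beta}_{k,k'},\qquad
 \vartheta^k_\alpha(q_j)/\sqrt{-2},\qquad
 -\check h^\alpha_k/\sqrt{-2}.
\]
\end{theorem}

\subsection{The $R$-matrix and the local weights}

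For a meromorphic one-form near $p_\alpha$, define
\[
 \cL_\alpha\Bigl(\sum_jf_js^j\,ds\Bigr)=\sum_k(2k-1)!!\,f_{2k}\,(z/2)^k .
\]
This is the formal Gaussian integral $(\pi z)^{-1/2}\int e^{-s^2/z}(\cdot)$. It
obeys integration by parts, as one checks on monomials:
\begin{equation}\label{eq:parts}
 z\,\cL_\alpha(df)=-\cL_\alpha(f\,dW).
\end{equation}
The regularized stationary-phase matrix of \cite{FLM} is
\[
 R^B_{\beta\alpha}(z)=\frac z2\,\cL_\alpha(\vartheta^0_\beta).
\]
Put $\cD\omega=-d(\omega/d\hat x)$, so that
$\cL_\alpha(\cD\omega)=-\cL_\alpha(\omega)/z$. The \emph{undressed leaves} are
$\widehat\theta^k_\alpha=\cD^k\vartheta^0_\alpha/\sqrt{-2}$, and
$\widehat\theta_\alpha(z)=\sum_k\widehat\theta^k_\alpha z^k$.

\begin{proposition}\label{prop:weights}
We have $R^B=\Id+O(z)$. For every tangent vector $X$ to the parameter space,
\begin{align}
 \sum_k\vartheta^k_\alpha z^k/\sqrt{-2}
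 &=\sum_\beta R^B_{\beta\alpha}(z)\,\widehat\theta_\beta(z),\label{eq:leaf}\\
 \sum_{k,k'}\check B^{\alpha\beta}_{k,k'}z^kz'^{k'}
 &=\frac{\delta_{\alpha\beta}
 -\sum_\gamma R^B_{\gamma\alpha}(z)R^B_{\gamma\beta}(z')}{z+z'},\label{eq:edge}\\
 \cL_\alpha(XW\,\phi)
 &=\sum_\beta v_\beta\,(Xu_\beta)\,R^B_{\beta\alpha}(z),\label{eq:primary}\\
 \sum_{k\geq1}\check h^\alpha_kz^{k-1}/\sqrt{-2}
 &=\sum_\beta v_\beta R^B_{\beta\alpha}(z).\label{eq:dilaton}
\end{align}
\end{proposition}

\begin{proof}
Near $p_\beta$ we have
\begin{equation}\label{eq:theta}
 \vartheta^k_\alpha=-\delta_{\alpha\beta}\frac{(2k+1)!!}{2^k}\frac{ds}{s^{2k+2}}
 -\frac{(2k-1)!!}{2^k}\sum_{j\geq0}B^{\alpha\beta}_{2k,j}s^j\,ds,
\end{equation}
and therefore
\begin{equation}\label{eq:Ltheta}
 \tfrac12\cL_\beta(\vartheta^k_\alpha)=\delta_{\alpha\beta}(-1)^kz^{-k-1}
 -\sum_{k'}\check B^{\alpha\beta}_{k,k'}z^{k'} .
\end{equation}
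The case $k=0$ and the symmetry of $B^-$ give
\begin{equation}\label{eq:RB}
 R^B_{\beta\alpha}=\delta_{\alpha\beta}
 -\sum_k\check B^{\alpha\beta}_{k,0}z^{k+1}.
\end{equation}

Let $\omega$ be $\vartheta^k_\alpha$ or $XW\phi$. It is odd under $\iota$. Away
from the critical points its poles are simple and lie among the poles of
$d\hat x$. So $\cD\omega$ is odd and has poles only at critical points. As
$\bP^1$ has no holomorphic one-forms, $\cD\omega$ is determined by its
principal parts at the $p_\beta$. We read these from
$\cD(s^jds)=\frac{1-j}2s^{j-2}ds$ and find
\[
 \cD\vartheta^k_\alpha=\vartheta^{k+1}_\alpha
 +\sum_\beta\check B^{\alpha\beta}_{k,0}\vartheta^0_\beta,\qquad
 \cD(XW\phi)=-\frac12\sum_\beta v_\beta(Xu_\beta)\,\vartheta^0_\beta .
\]
Iterating the first identity and using \eqref{eq:RB} gives \eqref{eq:leaf}.
Applying $\cL_\beta$ in the variable $z'$ to \eqref{eq:leaf} and using
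\eqref{eq:Ltheta} gives \eqref{eq:edge}. Applying $\cL_\alpha$ to the second
identity gives \eqref{eq:primary}. Finally, \eqref{eq:dilaton} is
\eqref{eq:primary} for $X=(2\nu)^{-1}K\partial_K$, since then $XW=1$.
\end{proof}

By \eqref{eq:primary}, the B-model counterpart of \eqref{eq:PA} is
\begin{equation}\label{eq:PB}
 P^B_{h\alpha}=\cL_\alpha(\partial_hW\,\phi)
 =\sum_\beta v_\beta\,(\partial_hu_\beta)\,R^B_{\beta\alpha}.
\end{equation}

\section{The B-model near the orbifold point}\label{sec:near}

In this section we show that $P^B$ satisfies \eqref{eq:flat} and extends
holomorphically to $x=0$. Throughout, $r=\pm1$ and
\[
 \sC_k=\mu^k+\mu^{-k},\qquad \sS_k=\mu^k-\mu^{-k}.
\]
We regard $\sC_k$ as a polynomial of degree $k$ in $w$. It satisfies
$\sC_m(2r)=2r^m$ and $\sC_m'(2r)=m^2r^{m-1}$.

\subsection{Partial-fraction coordinates}

\begin{lemma}\label{lem:coord}
Near $x=0$ we can write
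\[
 \lambda=Q(w)+\varepsilon_+\xi_++\varepsilon_-\xi_-,\qquad
 \xi_r=\frac{\varepsilon_r}{w-2r},\qquad \deg Q=m,
\]
where $\varepsilon_\pm$ and the coefficients of $Q$ are holomorphic
coordinates. At $x=0$ we have $Q=\sC_m$, $\varepsilon_\pm=0$, and
\begin{align}
 2\nu\,\partial_hQ&=(-1)^k|[h]|\,\sC_{m-k},&
 \partial_h\varepsilon_r&=0&&(h=a^k,\ 0\leq k\leq m),\label{eq:rot}\\
 \partial_hQ&=0,&
 2\nu\,\partial_h\varepsilon_r&=\zeta_r\,\overline{\chi_{j(r)}(h)}&&(h=b,\ ab).
 \label{eq:refl}
\end{align}
Here $j(1)=l$, $j(-1)=1$, and $\zeta_r$ is a square root of $r^{m-1}$.
\end{lemma}

\begin{proof}
At $x=0$ we have $c_{j(r)}=2r$, and $c_2,\dots,c_{l-1}$ are the roots of
$\sC_m$. Hence $\lambda=\sC_m$ there. In general
$c_{j(r)}=2r\cosh\delta_{j(r)}$. The residue of $\lambda\,dw$ at $2r$ is
therefore $\delta_{j(r)}^2$ times a holomorphic function with value
$-2r^{m-1}$ at $x=0$. Let $\varepsilon_r$ be a holomorphic square root of this
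residue.

For $h=b,ab$, the solution of \eqref{eq:mirror} is
\[
 \partial_h\delta_j=-\frac{i\sqrt2}{4\nu}\,\overline{\chi_j(h)}\quad(j=1,l),
 \qquad \partial_h\delta_j=0\quad(1<j<l).
\]
Since $Q$ is even in $\delta_1$ and in $\delta_l$, this gives \eqref{eq:refl}.

For $h=1$, formula \eqref{eq:rot} follows from $2\nu\partial_1\lambda=\lambda$.
For $h=a^k$ with $k\geq1$, the solution of \eqref{eq:mirror} is
\[
 \partial_h\delta_1=\partial_h\delta_l=0,\qquad
 \partial_h\delta_{j+1}=\frac{i\,|[h]|}{2m\nu}\sin k\sigma_j
 \quad(1\leq j\leq m).
\]
Indeed, $\sin k\sigma_1$, $\sin k\sigma_{j+1}-\sin k\sigma_j$ and
$-\sin k\sigma_m$ equal $\sin\pi\rho_h$ times $1$, $2\cos(\pi jk/m)$ and
$(-1)^k$, respectively. In this direction $\lambda=Q$ remains monic, so
$\deg\partial_hQ<m$. Differentiate the identity $Q(c_{j+1})=0$ and use
$\cos m\sigma_j=0$. At $t=\tau_{j+1}$ this gives
\[
 2\nu\,\partial_hQ=-2\nu\,m\sS_m\,\partial_h\delta_{j+1}
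 =2(-1)^m|[h]|\sin m\sigma_j\sin k\sigma_j=(-1)^k|[h]|\,\sC_{m-k}.
\]
Two polynomials of degree less than $m$ that agree at $m$ points are equal, so
\eqref{eq:rot} holds.

The $\sC_{m-k}$ are linearly independent. Also $\chi_1(ab)=\chi_1(b)$, whereas
$\chi_l(ab)=-\chi_l(b)$. Hence $x\mapsto(Q,\varepsilon_\pm)$ has invertible
differential at $0$.
\end{proof}

In particular, \eqref{eq:mirror} is an affine isomorphism between $x$ and
$(\tau,\log K)$. For any vector field $X$,
\begin{equation}\label{eq:Xlambda}
 X\lambda=XQ+2(X\varepsilon_+)\,\xi_++2(X\varepsilon_-)\,\xi_- .
\end{equation}

\subsection{The critical points}

\begin{lemma}\label{lem:crit}
There is a polydisc $\cU$ about $x=0$ with the following properties. Every
point of $\cU^\circ=\cU\setminus\{\varepsilon_+\varepsilon_-=0\}$ is regular.
The functions $u_\alpha$ and $v_\alpha^2$ extend holomorphically to $\cU$, with
$v_\alpha^2$ and $\det(\partial_hu_\alpha)$ nowhere zero. For a suitable
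numbering of the critical points, they satisfy \eqref{eq:initial} at $x=0$.
\end{lemma}

\begin{proof}
Treat $w,\xi_+,\xi_-$ as three unknowns. When
$\varepsilon_+\varepsilon_-\neq0$, the roots of $\lambda'(w)$ correspond to the
solutions of
\begin{equation}\label{eq:crit}
 Q'(w)-\xi_+^2-\xi_-^2=0,\qquad (w-2)\xi_+=\varepsilon_+,\qquad
 (w+2)\xi_-=\varepsilon_- .
\end{equation}
The Jacobian determinant of this system is
\[
 J=(w^2-4)Q''+2(w+2)\xi_+^2+2(w-2)\xi_-^2 .
\]
At a critical point $J=(w^2-4)\lambda''=\partial_t^2\lambda$, so
$v_\alpha^2=-\lambda/(8\nu^3J)$.

The system \eqref{eq:crit} still makes sense at $x=0$. There its solutions have
$w=\mu_0+\mu_0^{-1}$ with $\mu_0^{2m}=1$, and $\lambda=2\mu_0^m=\pm2$. They are
of two kinds:
\begin{itemize}
\item[(a)] $\mu_0\neq\pm1$ and $\xi_\pm=0$, with $J=m^2\lambda$;
\item[(b)] $\mu_0=r$, $\xi_{-r}=0$ and $\xi_r=\pm m\zeta_r$, with
 $J=4m^2\lambda$.
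\end{itemize}
These are $(m-1)+4=l+1$ nondegenerate solutions. By the implicit function
theorem they extend holomorphically, and they account for all roots of
$\lambda'$. Hence $\lambda(p_\alpha)$, $u_\alpha$ and $v_\alpha^2$ are
holomorphic near $0$.

We evaluate $\partial_hu_\alpha=2\nu\,\partial_h\lambda/\lambda$ at $x=0$ by
\eqref{eq:rot}--\eqref{eq:Xlambda}. For $h=a^k$ it equals
\[
 |[h]|\,\frac{(-\mu_0)^k+(-\mu_0)^{-k}}2 .
\]
For $h=b,ab$ it equals $0$ in case (a), and
$\pm rm\,\overline{\chi_{j(r)}(h)}$ in case (b). These are the numbers
$|[h]|\chi_\alpha(h)/d_\alpha$. Case (a) gives each two-dimensional character
once, and case (b) gives each linear character once. The values of $J$ give
the second formula in \eqref{eq:initial}. Finally, the character table is
invertible, so $\det(\partial_hu_\alpha)\neq0$ near $0$.
\end{proof}

\begin{remark}
The system \eqref{eq:crit} describes the critical points of the polynomial
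$Q(w)+\sum_r\bigl(2\varepsilon_r\xi_r-(w-2r)\xi_r^2\bigr)$, which is a
tri-polynomial of type $(2,2,m)$ \cite{Ro} in other coordinates. This
polynomial is still Morse at the orbifold point, although the curve
degenerates.
\end{remark}

Choose the holomorphic root $v_\alpha$ on $\cU$ with
$v_\alpha(0)=v^A_\alpha(0)$. This fixes the sign of $s_\alpha$. Replacing
$p_\alpha$ by $\iota p_\alpha$ changes the signs of both $\phi$ and $s_\alpha$,
and leaves $P^B$ unchanged. So $P^B$ is single-valued and holomorphic on
$\cU^\circ$, coefficientwise in $z$.

\subsection{The differential equation and holomorphic extension}

\begin{lemma}\label{lem:qde}
On $\cU^\circ$, the matrix $P^B$ satisfies an equation of the form
\eqref{eq:flat}.
\end{lemma}

\begin{proof}
Let $Y$ be a vector field on the base, and let $f$ be holomorphic near
$p_\alpha$. The lift of $Y$ that fixes $s$ has the form $Y+G\partial_t$, where
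$G\,\partial_tW=Yu_\alpha-YW$. Thus
$Y\cL_\alpha(f\phi)=\cL_\alpha\bigl((Yf+\partial_t(Gf))\phi\bigr)$. With
\eqref{eq:parts}, this gives the rule for differentiating under the integral:
\[
 (zY+Yu_\alpha)\,\cL_\alpha(f\phi)=\cL_\alpha\bigl((f\,YW+z\,Yf)\phi\bigr).
\]
It suffices to show that, for $f=XW$ and coordinate fields $X,Y$ of
$(\tau,\log K)$, the right side equals $\cL_\alpha(ZW\phi)$ for a vector field
$Z$ independent of $z$ and $\alpha$. This is clear if $X$ or $Y$ is
$K\partial_K$.

Let $X=\partial_{\tau_j}$ and $Y=\partial_{\tau_k}$. Since
$w-c_j=4\sinh\frac{t+\tau_j}2\sinh\frac{t-\tau_j}2$, we have
\[
 XYW=\partial_tG_{jk},\qquad G_{jk}=2\nu\,\delta_{jk}\,\partial_t\log(w-c_j).
\]
By \eqref{eq:parts} we may replace $XW\,YW+z\,XYW$ by
$XW\,YW-G_{jk}\partial_tW$. This function equals
\[
 4\nu^2\Bigl[\frac{4\sinh\tau_j\sinh\tau_k}{(w-c_j)(w-c_k)}
 -\frac{\delta_{jk}}{w-c_j}\Bigl(\sum_{n=1}^l\frac{w^2-4}{w-c_n}-2w\Bigr)\Bigr].
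\]
It is bounded at $w=\infty$. For $j=k$ its double pole cancels, because
$4\sinh^2\tau_j=c_j^2-4$. It is therefore a linear combination of $1$ and the
functions $1/(w-c_n)$. These are nonzero multiples of $K\partial_KW$ and
$\partial_{\tau_n}W$, so the combination has the form $ZW$.
\end{proof}

\begin{lemma}\label{lem:extend}
Every coefficient of $R^B$, and hence of $P^B$, extends holomorphically to
$\cU$.
\end{lemma}

\begin{proof}
By \eqref{eq:PB} we have $P^B=P_0R^B$, where $P_0=(v_\alpha\partial_hu_\alpha)$
is holomorphic and invertible on $\cU$. Write $R^B=\sum_kR_kz^k$ and
$\Xi=P_0^{-1}dP_0$. Setting $z=0$ in \eqref{eq:flat} gives
$A_h=P_0(\partial_hU)P_0^{-1}$. The remaining terms read
\begin{equation}\label{eq:Rk}
 dR_k+\Xi R_k=[dU,R_{k+1}]\qquad(k\geq0).
\end{equation}
The case $k=0$ shows that $\Xi$ has zero diagonal.

Suppose that $R_k$ extends. For $\alpha\neq\beta$, evaluate the
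$(\alpha,\beta)$ entry of \eqref{eq:Rk} on the holomorphic vector field
$\partial/\partial u_\alpha$. This shows that $(R_{k+1})_{\alpha\beta}$
extends. The diagonal part of the next equation is
\[
 d(R_{k+1})_{\alpha\alpha}
 =-\sum_{\beta\neq\alpha}\Xi_{\alpha\beta}(R_{k+1})_{\beta\alpha}.
\]
The right side is holomorphic on $\cU$ and is closed by continuity, so it has
a primitive on $\cU$. As $\cU^\circ$ is connected, this primitive differs from
$(R_{k+1})_{\alpha\alpha}$ by a constant.
\end{proof}

\section{The $R$-matrix comparison}\label{sec:R}

In this section we compute $P^B$ at $x=0$ and deduce that $P^A=P^B$.

\subsection{The difference equation at the orbifold point}

\begin{proposition}\label{prop:value}
We have $P^B_{h\alpha}(0,z)=E_h(z)\,P^B_{h\alpha}(0,0)$.
\end{proposition}

\begin{proof}
Fix $\alpha$, and put $N=2\nu/z$ and $\lambda_\alpha=\lambda(p_\alpha)$. We
approach $x=0$ inside $\cU^\circ$ along the surface $Q=\sC_m$, which has
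coordinates $\varepsilon_\pm$.

\emph{Step 1: two rules for the periods.}
For $f$ holomorphic at $p_\alpha$, put
\[
 [f]_N=N^{-1/2}\cL_\alpha(f\lambda^{-1}\phi)\in N^{-1/2}\,\bC[[N^{-1}]].
\]
Since $e^{-s^2/z}=(\lambda/\lambda_\alpha)^N$, this is the formal integral
$(2\pi\nu)^{-1/2}\int(\lambda/\lambda_\alpha)^Nf\lambda^{-1}\phi$. Together
with \eqref{eq:parts}, this gives
\begin{equation}\label{eq:rules}
 [\lambda f]_N=\lambda_\alpha[f]_{N+1},\qquad
 [\lambda\,\partial_tG]_N=-N\,[G\,\partial_t\lambda]_N .
\end{equation}
Moreover $[2\nu\,\partial_h\lambda]_N=N^{-1/2}P^B_{h\alpha}$.

Let $\cV$ be the $\bC[\varepsilon_+,\varepsilon_-]$-span of
$\sC_0,\dots,\sC_m,\xi_+,\xi_-$, and let $\equiv$ denote congruence modulo
$\varepsilon_+\cV+\varepsilon_-\cV$. By Lemma~\ref{lem:coord} and
\eqref{eq:Xlambda}, each $f\in\cV$ is $X\lambda$ for a vector field $X$ that is
holomorphic at $0$. By Lemma~\ref{lem:extend}, $[f]_N$ has a coefficientwise
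limit at $x=0$. This limit vanishes if $f\equiv0$.

\emph{Step 2: the choice of $G$.}
We claim that each row of the table
\[
 \begin{array}{c|c|c|c}
 f&f^*&q&G\\ \hline
 \sC_k\ \ (0\leq k\leq m)&\sC_{m-k}&k/m&\sS_k/m\\
 \xi_r&r^m\xi_r&1/2&-r\,\sS_1\xi_r/4
 \end{array}
\]
satisfies
\begin{equation}\label{eq:key}
 \partial_tG=qf,\qquad G\,\partial_t\lambda\equiv\lambda f-2f^* .
\end{equation}
The first identity follows from $\partial_t\sS_k=k\sC_k$, $\partial_tw=\sS_1$
and $\sS_1^2=w^2-4$. For the second, note that if $p(w)$ is a polynomial of
degree at most $m$, then $p\,\xi_r\in\cV$ and $p\,\xi_r\equiv p(2r)\xi_r$.

In the first row, the term $Q=\sC_m$ of $\lambda$ contributes
$\sS_k\sS_m-\sC_k\sC_m=-2\sC_{m-k}$ to $G\partial_t\lambda-\lambda f$. The term
$\varepsilon_r\xi_r$ contributes
\[
 -\varepsilon_r\xi_r\Bigl(\frac{\sS_k\sS_1}{m(w-2r)}+\sC_k\Bigr)\equiv0,
\]
because the expression in parentheses is a polynomial in $w$ of degree at
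most~$k$.

In the second row, use $(w+2r)\xi_{-r}=\varepsilon_{-r}$,
$(w+2r)\xi_r=4r\xi_r+\varepsilon_r$ and
$4\xi_+\xi_-=\varepsilon_-\xi_+-\varepsilon_+\xi_-$. They give
\begin{align*}
 G\,\partial_t\lambda
 &=-\tfrac r4\,\varepsilon_r(w+2r)\,(Q'-\xi_r^2-\xi_{-r}^2)
 \equiv\varepsilon_r\xi_r^2,\\
 \lambda\xi_r&=Q\xi_r+\varepsilon_r\xi_r^2+\varepsilon_{-r}\xi_+\xi_-
 \equiv2r^m\xi_r+\varepsilon_r\xi_r^2 .
\end{align*}
Subtracting proves \eqref{eq:key}.

\emph{Step 3: solving the recurrence.}
Insert \eqref{eq:key} into \eqref{eq:rules} and pass to the limit $x=0$. We
obtain
\[
 (N+q)\,\lambda_\alpha\,[f]_{N+1}=2N\,[f^*]_N .
\]
The same relation holds with $f$ and $f^*$ exchanged and $q$ replaced by
$1-q$. Since $\lambda_\alpha^2=4$ at $x=0$, the two relations combine to
\begin{equation}\label{eq:difference}
 [f]_{N+2}=\frac{N(N+1)}{(N+1+q)(N+1-q)}\,[f]_N .
\end{equation}
By \eqref{eq:rot}--\eqref{eq:Xlambda}, the series
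$N^{-1/2}P^B_{h\alpha}(0,z)$ is a multiple of $[\sC_{m-k}]_N$ for $h=a^k$, and
a combination of $[\xi_+]_N$ and $[\xi_-]_N$ for $h=b,ab$. In both cases it
satisfies \eqref{eq:difference} with $q=1-2\rho_h$.

Let $\Gam$ be Euler's Gamma function. The same recurrence is satisfied by
\[
 \frac{\sqrt{2\pi}\;2^{-N}\,\Gam(N)}{\Gam(N/2+\rho_h)\,\Gam(N/2+1-\rho_h)} .
\]
Its expansion as $N\to+\infty$ is $N^{-1/2}E_h(z)$, by Stirling's formula
\[
 \log\Gam(y+\rho)\sim(y+\rho-\tfrac12)\log y-y+\tfrac12\log2\pi
 -\sum_{j\geq1}\frac{B_{j+1}(\rho)}{j(j+1)(-y)^j}.
\]
Hence $P^B_{h\alpha}(0,z)/E_h(z)$ is a power series in $1/N$ that is invariant
under $N\mapsto N+2$. Such a series is constant: a first nonconstant term
$cN^{-j}$ would leave $-2jcN^{-j-1}$ in the difference.
\end{proof}

\subsection{Comparison of the initial value problems}

\begin{theorem}[Frobenius structures and $R$-matrices]\label{thm:R}
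The quantum product and every coefficient of $R^A$ converge on $\cU$. On
$\cU^\circ$ the mirror map \eqref{eq:mirror} is an isomorphism of semisimple
Frobenius manifolds, and
\[
 v^A_\alpha=v_\alpha,\qquad du^A_\alpha=du_\alpha,\qquad R^A(x,z)=R^B(x,z).
\]
\end{theorem}

\begin{proof}
Let $P=\sum_kP_kz^k$ be either $P^A$ or the Taylor series of $P^B$ at $x=0$.
In both cases $(P_0)_{h\alpha}=v_\alpha\partial_hu_\alpha$ and
$\partial_1u_\alpha=1$. Hence
\[
 v_\alpha=(P_0)_{1\alpha},\qquad
 \partial_hu_\alpha=(P_0)_{h\alpha}/(P_0)_{1\alpha},
\]
and \eqref{eq:flat} becomes
\[
 \partial_hP_k=P_0(\partial_hU)P_0^{-1}P_{k+1}-P_{k+1}\,\partial_hU
 \qquad(k\geq0).
\]
For both models the right side is the same rational function of $P_0$ and
$P_{k+1}$, and its denominators are units of $\bC[[x]]$. So if $P^A$ and $P^B$
agree modulo $(x)^d$ for some $d\geq1$, then so do their first derivatives,
and they agree modulo $(x)^{d+1}$. They agree modulo $(x)$ by
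Lemma~\ref{lem:crit}, Proposition~\ref{prop:value} and \eqref{eq:PA0}. Thus
$P^A=P^B$.

The three identities follow, since $R=P_0^{-1}P$. In canonical coordinates the
A-model metric and cubic tensor are $\sum(v^A_\alpha)^2(du^A_\alpha)^2$ and
$\sum(v^A_\alpha)^2(du^A_\alpha)^3$, so they agree with \eqref{eq:frob}. The
unit is $\partial_1$ on both sides. Convergence follows from
Lemmas~\ref{lem:crit} and~\ref{lem:extend}.
\end{proof}

\begin{remark}
By \cite{BMS}, the tensors \eqref{eq:frob} are the analytic continuation of
the quantum cohomology of the crepant resolution. Combined with that result,
Theorem~\ref{thm:R} reproves Hu's genus-zero quantum McKay correspondence
\cite{Hu}.
\end{remark}

\section{Descendant remodeling and free energies}\label{sec:remodel}

We now write $R=R^A=R^B$ and compare the graph sums. By
Theorems~\ref{thm:GT} and~\ref{thm:R}, the ancestor series converge on $\cU$.
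So do the free energies, by \eqref{eq:FA}. Each coefficient of $S_x$ is
obtained from the preceding one by quantum multiplication and integration, so
the descendant series converge on $\cU$ as well.

\subsection{The graph comparison}

The forms $\vartheta^k_\alpha$ have independent principal parts. By
\eqref{eq:leaf}, the forms $\widehat\theta^k_\alpha$ are therefore linearly
independent, and the substitution below is well defined. Write
\[
 \widehat\theta(z;q)=\sum_{k,\alpha}\widehat\theta^k_\alpha(q)\,z^k\,
 \widetilde e_\alpha,\qquad
 \widetilde\bu_j=[S_x\bu_j]_+
 =\sum_{k,\alpha}\widetilde u_j^{k,\alpha}z^k\,\widetilde e_\alpha .
\]

\begin{theorem}[Stable descendants]\label{thm:desc}
For $n>0$, $2g-2+n>0$ and $x\in\cU^\circ$,
\begin{equation}\label{eq:main}
 \omega_{g,n}(q_1,\dots,q_n)
 =\cA_{g,n}\bigl(-\widehat\theta(-z;q_1),\dots,-\widehat\theta(-z;q_n)\bigr).
\end{equation}
The substitution
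$\widehat\theta^k_\alpha(q_j)\mapsto(-1)^{k+1}\widetilde u_j^{k,\alpha}$ turns
$\omega_{g,n}$ into $\cF_{g,n}(\bu_1,\dots,\bu_n)$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:DOSS} and Proposition~\ref{prop:weights} give
\[
 \omega_{g,n}=(-1)^{g-1}\,\sG_{g,n}\bigl(v,R(z);
 \widehat\theta(z;q_1),\dots,\widehat\theta(z;q_n)\bigr).
\]
In Definition~\ref{def:graph}, replace $M(z)$ by $M(-z)$ and $\bff_j(z)$ by
$-\bff_j(-z)$. An edge weight is multiplied by $(-1)^{k+k'+1}$, and a leaf
weight of either kind by $(-1)^{k+1}$. In a contributing graph with $e$ edges
and $L$ leaves, the dimension constraints at the vertices force the heights to
sum to $3g-3-e+L$. The total sign is therefore $(-1)^{g-1}$, and
Theorem~\ref{thm:GT} gives \eqref{eq:main}. The substitution sends
$-\widehat\theta(-z;q_j)$ to $\widetilde\bu_j$, so Theorem~\ref{thm:KM}
completes the proof.
\end{proof}

Both sides are multilinear in the $\bu_j$. The identity therefore also holds
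coefficientwise for inputs with infinitely many formal descendant variables.

\subsection{The free energies}

\begin{theorem}[Free energies]\label{thm:free}
On $\cU^\circ$ we have $F_g^B=F_g^A$ for $g\geq2$, and $dF_1^B=dF_1^A$.
\end{theorem}

\begin{proof}
Put $\Lambda(\omega)=-\sum_\alpha\Res_{p_\alpha}\Phi\,\omega$. The odd part of
$\Phi$ at $p_\alpha$ is
$\sum_{k\geq1}2^k\check h^\alpha_ks^{2k+1}/(2k+1)!!$. By \eqref{eq:theta},
$\Lambda(\vartheta^0_\alpha)=0$ and
$\Lambda(\vartheta^k_\alpha)=\check h^\alpha_k$ for $k\geq1$. Apply $\Lambda$
to \eqref{eq:leaf} and compare with \eqref{eq:dilaton}. As $R$ is invertible,
we get $\Lambda(\widehat\theta_\beta(z))=zv_\beta$. Thus $\Lambda$ sends
$-\widehat\theta(-z;\cdot)$ to $z\mathbf 1$. For $g\geq2$, equations
\eqref{eq:FB}, \eqref{eq:main} and \eqref{eq:FA} now give
\[
 (2g-2)F_g^B=\Lambda(\omega_{g,1})=\cA_{g,1}(z\mathbf 1)=(2g-2)F_g^A .
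\]

In genus one, three kinds of graph contribute to
$\partial F_1^A/\partial u_\alpha=\cA_{1,1}(e_\alpha)$: a genus-zero vertex
with a loop, a genus-one vertex with a dilaton leaf, and a genus-one vertex
without one. The matrix $R_1=[z]R$ is symmetric, and
$\int_{\Mbar_{1,2}}\psi_2^2=\int_{\Mbar_{1,1}}\psi_1=1/24$. Hence
\[
 \frac{\partial F_1^A}{\partial u_\alpha}
 =\frac12(R_1)_{\alpha\alpha}+\frac1{24}\sum_\beta(R_1)_{\alpha\beta}
 \Bigl(\frac{v_\beta}{v_\alpha}-\frac{v_\alpha}{v_\beta}\Bigr).
\]
The case $k=0$ of \eqref{eq:Rk} is $dP_0=P_0[dU,R_1]$. Its row $h=1$ reads
\[
 dv_\beta=\sum_\gamma v_\gamma(R_1)_{\gamma\beta}(du_\gamma-du_\beta),
\]
so the last sum in the preceding formula equals
$-\sum_\beta\partial\log v_\beta/\partial u_\alpha$. The residue in
\eqref{eq:F1B} is $-B^{\alpha\alpha}_{0,0}/2$, which is
$(R_1)_{\alpha\alpha}$ by \eqref{eq:RB}. Therefore $dF_1^A=dF_1^B$.
\end{proof}

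The B-model quantities are locally holomorphic at every regular parameter.
Theorems~\ref{thm:R}, \ref{thm:desc} and~\ref{thm:free} therefore remain true
under analytic continuation along any path of regular parameters that starts
in $\cU^\circ$.

\end{document}
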